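\documentclass[12pt]{amsart}
\usepackage[hmargin=2.5cm,vmargin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\VD}{\mathcal{V}_D}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fR}{\mathfrak{R}}

\title[Existence of spectral minimal partitions]{An elementary existence proof for spectral minimal partitions of metric graphs}
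\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the existence theorem for spectral minimal partitions of compact metric graphs in [Kennedy \textit{et al}, Calc.\ Var.\ \textbf{60} (2021), 61]. It covers Dirichlet and natural conditions, loose and rigid partitions, every exponent $p\in(0,\infty]$ and every nonempty class of competitors. The original argument relies on spectral convergence for graphs with shrinking edges and on Nicaise's inequalities. We replace both by a single H\"older estimate for the Poincar\'e constant as a function of the edge lengths, proved with one test function and the Cauchy--Schwarz inequality.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Among all ways of cutting a metric graph into $k$ connected pieces, is there a best one? We measure the quality of a partition by a mean of the lowest nontrivial Laplacian eigenvalues of its pieces, or \emph{clusters}, and ask whether this energy attains its infimum.

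On Euclidean domains the question goes back to \cite{CTV05,HHT09}. On metric graphs, partitions cutting only through the interiors of edges were studied in \cite{BBRS12}, in connection with nodal domains. Existence was established by Kennedy, Kurasov, L\'ena and Mugnolo \cite[Theorem~4.7 and Corollary~4.8]{KKLM}, who allowed cuts through vertices and considered both Dirichlet and natural conditions at the cuts.\footnote{Statements from \cite{KKLM} are quoted and numbered as in the arXiv version of May 2020.} Their theory underlies the later existence results for unbounded graphs \cite{HKS23} and for Robin conditions \cite{KeRi23}.

There are only finitely many combinatorial types of $k$-partitions, and within each type a partition is described by a bounded vector of lengths. This observation from \cite{KKLM} is also our starting point. The difficulty is that some of the lengths may tend to zero along a minimising sequence. In \cite{KKLM} two outside results deal with this. Nicaise's inequalities \cite{Nic87} prevent a whole cluster from disappearing, and a convergence theorem for graphs with shrinking edges gives continuity of the energy. The latter was sketched by Band and L\'evy \cite[Appendix~A]{BaLe17} using scattering matrices. It was proved for general vertex conditions by Berkolaiko, Latushkin and Sukhtaiev \cite{BLS19}, using symplectic reduction and generalised norm resolvent convergence; see also the appendix of \cite{KeRo20} for the convergence of eigenfunctions.

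The aim of this note is to dispense with both results. Let $\sigma(x)$ be the relevant eigenvalue raised to the power $-1/2$, as a function of the vector $x$ of edge lengths, and put $\sigma(0)=0$. We show that
\[
	\sigma(x)\le\sigma(y)+2\sqrt{|x|\,|x-y|}
\]
for all nonnegative vectors $x,y$, where $|\cdot|$ is the $\ell^1$-norm. One argument covers both types of vertex conditions, and it does not distinguish between edges that vanish and edges that do not. It uses no eigenfunctions, resolvents or compactness in function spaces. The existence theorem then reduces to the fact that a continuous function on a compact subset of Euclidean space has a minimum.

To prove the estimate we make a function constant on a small set by collapsing the image of that set. This device is known from the study of Neumann problems on varying planar domains; compare \cite{BuVa02,GiTr05}. Extending functions by constants along short edges is standard, see for example \cite{KeRo20}, and there is an analogous contraction estimate for effective resistances in \cite[Lemma~7.2]{Geo14}. We have not found the inequality above in the literature.

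Section~\ref{sec:graphs} contains the definitions. In Section~\ref{sec:limits} we prove two lemmata, one identifying limits of partitions and one giving the estimate. The theorem is deduced in Section~\ref{sec:existence}. Section~\ref{sec:general}, which is not needed for the theorem, treats the abstract functionals of \cite{KKLM}. The main symbols are listed below.

\begin{center}
\begin{tabular}{c|l|l}
Symbol & Meaning & See\\
\hline
$\sH(x)$ & discrete graph $\sH$ with edge lengths $x\ge0$ & Sec.~\ref{sec:basic}\\
$\fP_k$, $\fR_k$ & loose, rigid $k$-partitions & Def.~\ref{def:partition}\\
$\tau$, $\Delta_\tau$ & cut pattern, its set of length vectors & Sec.~\ref{sec:patterns}\\
$\overline A$ & closure of a set of partitions & Def.~\ref{def:convergence}\\
$\sigma(x)$ & Poincar\'e constant & Eq.~\eqref{eq:sigma}\\
$\Lambda^N_p$, $\Lambda^D_p$ & natural, Dirichlet energy & Eq.~\eqref{eq:energies}
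\end{tabular}
\end{center}

\section{Metric graphs and their partitions}
\label{sec:graphs}

\subsection{Graphs and eigenvalues}
\label{sec:basic}

Let $\sH$ be a finite discrete graph with edge set $\sE$; loops and parallel edges are allowed. For $x\in[0,\infty)^{\sE}$, the metric graph $\sH(x)$ is obtained by gluing the intervals $[0,x_e]$ at their endpoints as prescribed by $\sH$. Its total length is $|x|$. Edges of length zero are thereby contracted: two vertices of $\sH$ give the same point of $\sH(x)$ exactly when they are joined by a path of length zero.

A function $f\in H^1(\sH(x))$ is a family of real functions $f_e\in H^1(0,x_e)$ whose endpoint values agree at each vertex of $\sH$. If $x_e=0$, then $f_e$ is just a number. We write $\|\cdot\|$ for the $L^2$-norm. When $\sH$ is connected, integration along a simple path and the Cauchy--Schwarz inequality give
\begin{equation}
\label{eq:osc}
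	\max f-\min f\le\int|f'|\le\sqrt{|x|}\,\|f'\|.
\end{equation}

For a connected metric graph $\cH$ of positive length and a set $D$ of its vertices, let
\begin{equation}
\label{eq:eigenvalues}
	\mu_2(\cH)=\inf_{\int f=0}\frac{\|f'\|^2}{\|f\|^2},\qquad
	\lambda_1(\cH;D)=\inf_{f|_D=0}\frac{\|f'\|^2}{\|f\|^2},
\end{equation}
where $0\ne f\in H^1(\cH)$. These are the first nontrivial eigenvalue of the Laplacian with natural (Kirchhoff) conditions, and its first eigenvalue when Dirichlet conditions are imposed on $D$; see \cite{BeKu13}. We use nothing about them beyond \eqref{eq:eigenvalues}.

\subsection{Cuts and partitions}

From now on $\G$ is a fixed connected metric graph with a finite, nonempty set of edges, each of positive finite length.

\begin{definition}
\label{def:partition}
To \emph{cut} $\G$, insert finitely many vertices of degree two, and then replace some vertices by two or more \emph{copies}. The edge ends at such a vertex are distributed among its copies, each copy receiving at least one. The vertices replaced are the \emph{cut points}; any other vertex is its own unique copy.
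\begin{enumerate}
\item A cut with exactly $k$ connected components is a \emph{$k$-partition} $\cP=\{\G_1,\ldots,\G_k\}$, and the components are its \emph{clusters}. The set of $k$-partitions is $\fP_k$.
\item The set of copies of cut points lying in $\G_i$ is denoted by $\VD(\G_i)$.
\item A partition is \emph{rigid} if every cut point has copies in at least two clusters. The set of rigid $k$-partitions is $\fR_k$.
\end{enumerate}
\end{definition}

These are the exhaustive loose and the exhaustive rigid partitions of \cite{KKLM}. There, rigidity means that each cut point lies on the boundary of the subset of $\G$ covered by some cluster. This is the same condition, since a point lies on such a boundary precisely when the edge ends at it do not all belong to one cluster.

The set $\fR_k$ is never empty. For $k=1$ make no cut. For $k\ge2$ choose an edge, and cut it at $k-1$ interior points if it is a bridge and at $k$ interior points otherwise.

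\section{Limits of partitions and eigenvalues}
\label{sec:limits}

\subsection{Cut patterns}
\label{sec:patterns}

The \emph{pattern} of a $k$-partition records the number $m_e$ of cut points inside each edge $e$ of $\G$, and how the edge ends at each vertex of $\G$ are distributed among copies. The $m_e-1$ intervals between consecutive cut points in $e$ are clusters, and there is at least one further cluster, so $m_e\le k$. Hence \emph{for each $k$ there are finitely many patterns}. Whether a partition is rigid depends only on its pattern.

A pattern $\tau$ determines two discrete graphs with the same edges, which we call \emph{segments}. The graph $\sS$ arises from $\G$ by subdividing each edge $e$ into $m_e+1$ segments, and $\sH$ arises from $\sS$ by making the cuts. Let $\pi\colon\sH\to\sS$ be the map that fixes the segments and sends each copy to its original. Write $\sH_1,\ldots,\sH_k$ for the components of $\sH$, and $\sD_i$ for the set of copies of cut points in $\sH_i$. We shall use the following fact.
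\begin{itemize}
\item[$(*)$] If a connected subgraph $\sT$ of $\sS$ contains a cut point, then every component of $\pi^{-1}(\sT)$ contains a copy of a cut point.
\end{itemize}
Indeed, given a vertex $w$ of $\pi^{-1}(\sT)$, follow a path in $\sT$ from $\pi(w)$ until it first meets a cut point. All earlier vertices on the path have only one copy, so the path lifts to one starting at $w$. Taking $\sT=\sS$, we see that every $\sD_i$ is nonempty unless no cut is made at all.

Let $\Delta_\tau$ be the set of vectors $x$ of nonnegative segment lengths such that the segments of each edge of $\G$ add up to the length of that edge. This set is compact, and $\sS(x)=\G$ for all $x\in\Delta_\tau$, up to vertices of degree two. Put
\[
	\cP_\tau(x)=\{\sH_i(x):\sH_i(x)\text{ has positive length}\},
\]
where $x$ is restricted to the segments of $\sH_i$. The partitions with pattern $\tau$ are exactly the $\cP_\tau(x)$ for which all entries of $x$ are positive.

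\subsection{Convergence of partitions}

We first check what happens when some entries vanish.

\begin{lemma}
\label{lem:limit}
Let $\tau$ be a pattern of $k$-partitions and let $x\in\Delta_\tau$.
\begin{enumerate}
\item $\cP_\tau(x)$ is a partition of $\G$.
\item If it has $k$ clusters, then $\VD(\sH_i(x))$ is the image of $\sD_i$ in $\sH_i(x)$ for each $i$. If in addition $\tau$ is rigid, then so is $\cP_\tau(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Both $\cP_\tau(x)$ and $\sS(x)=\G$ are assembled from the segments of positive length. Endpoints identified in the former are identified in the latter, because $\pi$ preserves paths of length zero. So $\cP_\tau(x)$ is a cut of $\G$.

(2) Let $z$ be a vertex of $\sS(x)$, and let $\sT$ be the connected subgraph of $\sS$ that is contracted to $z$. Every cycle in $\sS$ runs through a whole edge of $\G$ and so has positive length. Hence $\sT$ is a tree. Since no $\sH_i(x)$ is a single point, the copies of $z$ in $\cP_\tau(x)$ are exactly the contracted components of $\pi^{-1}(\sT)$.

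If $\sT$ contains no cut point of $\tau$, then $\pi^{-1}(\sT)$ is isomorphic to $\sT$ and meets no $\sD_i$, and $z$ is not cut. If $\sT$ contains a cut point $v$ of $\tau$, then $\pi^{-1}(\sT)$ has the same edges as the tree $\sT$ but more vertices, so it is disconnected. Thus $z$ is cut, and by $(*)$ each of its copies is the image of a vertex in some $\sD_i$. This proves the first claim. If $\tau$ is rigid, then $v$ has copies in two different $\sH_i$, and their images are copies of $z$ in two different clusters.
\end{proof}

\begin{definition}
\label{def:convergence}
We write $\cP_n\to\cP$ if the partitions $\cP_n$ have a common pattern $\tau$, their length vectors converge to some $x\in\Delta_\tau$, and $\cP=\cP_\tau(x)$. The \emph{closure} $\overline A$ of a set $A$ of partitions is the set of limits of sequences in $A$.
\end{definition}

Along such a sequence the clusters have fixed discrete graphs and convergent edge lengths, and the limit is obtained by contracting the vanishing edges. The sequence therefore converges in the sense of \cite[Section~3.2]{KKLM}, and $\overline A$ is contained in the closure used there. So the theorem below also holds for that closure.

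\subsection{Convergence of eigenvalues}
\label{sec:estimate}

In this subsection $\sH$ is any finite connected discrete graph and $\sD$ is a set of its vertices. Call $f\in H^1(\sH(x))$ \emph{admissible} if $\|f'\|\le1$ and $f$ vanishes on $\sD$. Let $c_f=0$ if $\sD\ne\emptyset$. If $\sD=\emptyset$, let $c_f$ be the mean of $f$, or its only value when $x=0$. In all cases \emph{$c_f$ is a value taken by $f$}. Define
\begin{equation}
\label{eq:sigma}
	\sigma(x)=\sup_{f\text{ admissible}}\ \min_{c\in C}\|f-c\|
	=\sup_{f\text{ admissible}}\|f-c_f\|,
\end{equation}
where $C=\R$ if $\sD=\emptyset$ and $C=\{0\}$ otherwise. By \eqref{eq:osc} we have $\sigma(x)\le|x|$. For $x\ne0$ we have $\sigma(x)>0$, and \eqref{eq:eigenvalues} says that
\begin{equation}
\label{eq:sigma-eig}
	\sigma(x)^{-2}=\begin{cases}\mu_2(\sH(x))&\text{if }\sD=\emptyset,\\
	\lambda_1(\sH(x);\sD)&\text{if }\sD\ne\emptyset.\end{cases}
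\end{equation}

\begin{lemma}
\label{lem:estimate}
For all $x,y\in[0,\infty)^{\sE}$,
\[
	\sigma(x)\le\sigma(y)+2\sqrt{|x|\,|x-y|}.
\]
In particular, exchanging $x$ and $y$, we see that $\sigma$ is continuous on $[0,\infty)^{\sE}$.
\end{lemma}

\begin{proof}
Put $\delta=|x-y|$. Let $I\subset\sH(x)$ be the union of the intervals $[y_e,x_e]$ over the edges with $y_e<x_e$; it has measure at most $\delta$. Let $f$ be admissible on $\sH(x)$. Then $f(I)$ is a finite union of intervals, of total measure at most $\int_I|f'|\le\sqrt\delta$. We collapse these intervals by setting
\[
	\Phi(t)=\int_0^t\mathbf 1_{\R\setminus f(I)}(s)\,\mathrm ds,\qquad g=\Phi\circ f.
\]
As $\Phi$ is $1$-Lipschitz and $\Phi(0)=0$, the function $g$ is admissible. Moreover $|f-g|\le\sqrt\delta$ everywhere, and $g$ is constant on each of the intervals $[y_e,x_e]$.

It follows that the function $h_e(t)=g_e(\min\{t,x_e\})$, $0\le t\le y_e$, has the same endpoint values as $g_e$, and that $\|h_e'\|=\|g_e'\|$. So $h=(h_e)$ is admissible on $\sH(y)$. The constant $c=c_h\in C$ is a value of $h$, hence of $g$, and \eqref{eq:osc} gives $|g-c|\le\sqrt{|x|}$ everywhere. Since $g_e=h_e$ outside $I$,
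\begin{align*}
	\|f-c\|_{L^2(\sH(x))}
	&\le\|f-g\|_{L^2(\sH(x))}+\|g-c\|_{L^2(I)}+\|h-c\|_{L^2(\sH(y))}\\
	&\le\sqrt{\delta|x|}+\sqrt{\delta|x|}+\sigma(y).
\end{align*}
Taking the supremum over $f$ completes the proof.
\end{proof}

\section{Existence of minimal partitions}
\label{sec:existence}

For $a\in[0,\infty]^k$, let $M_p(a)=\bigl(\frac1k\sum_i a_i^p\bigr)^{1/p}$ if $0<p<\infty$, and let $M_\infty(a)=\max_i a_i$. The map $M_p\colon[0,\infty]^k\to[0,\infty]$ is continuous, and it is finite exactly when all the $a_i$ are. The \emph{natural} and \emph{Dirichlet energies} of $\cP=\{\G_1,\ldots,\G_k\}$ are
\begin{equation}
\label{eq:energies}
	\Lambda^N_p(\cP)=M_p\bigl((\mu_2(\G_i))_{i=1}^k\bigr),\qquad
	\Lambda^D_p(\cP)=M_p\bigl((\lambda_1(\G_i;\VD(\G_i)))_{i=1}^k\bigr).
\end{equation}
We can now prove \cite[Theorem~4.7 and Corollary~4.8]{KKLM}.

\begin{theorem}
\label{thm:main}
Let $k\ge1$ and $p\in(0,\infty]$, and let $A\subset\fP_k$ be nonempty. There are $\cP^N,\cP^D\in\overline A\cap\fP_k$ such that
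\[
	\Lambda^N_p(\cP^N)=\inf_{\cP\in A}\Lambda^N_p(\cP),\qquad
	\Lambda^D_p(\cP^D)=\inf_{\cP\in A}\Lambda^D_p(\cP).
\]
If $A\subset\fR_k$, then $\cP^N$ and $\cP^D$ are rigid.
\end{theorem}

\begin{proof}
Let $\Lambda$ be either energy. As there are finitely many patterns, we may assume that all members of $A$ have the same pattern $\tau$. If $\tau$ makes no cut, then $A$ has one element and there is nothing to prove. Otherwise every $\sD_i$ is nonempty. Let $\sigma_i$ be the function \eqref{eq:sigma} for the graph $\sH_i$, with $\sD=\emptyset$ in the natural case and $\sD=\sD_i$ in the Dirichlet case. By Lemma~\ref{lem:estimate},
\[
	F(x)=M_p\bigl(\sigma_1(x)^{-2},\ldots,\sigma_k(x)^{-2}\bigr)
\]
defines a continuous map $\Delta_\tau\to[0,\infty]$, where $0^{-2}=\infty$. It is finite exactly when every $\sH_i(x)$ has positive length. In that case $\cP_\tau(x)\in\fP_k$ and $\Lambda(\cP_\tau(x))=F(x)$, by Lemma~\ref{lem:limit} and \eqref{eq:sigma-eig}.

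Let $X\subset\Delta_\tau$ be the set of length vectors of the members of $A$. On the compact set $\overline X$ the function $F$ attains its minimum, say at $x^*$. By continuity,
\[
	F(x^*)=\inf_X F=\inf_A\Lambda<\infty.
\]
So $\cP_\tau(x^*)$ lies in $\overline A\cap\fP_k$ and has energy $\inf_A\Lambda$. If $A\subset\fR_k$, it is rigid by Lemma~\ref{lem:limit}(2).
\end{proof}

\begin{corollary}
For all $k\ge1$ and $p\in(0,\infty]$, each of $\Lambda^N_p$ and $\Lambda^D_p$ attains its minimum on $\fP_k$ and on $\fR_k$. For $\Lambda^D_p$ the two minima are equal.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} with $A=\fP_k$ and with $A=\fR_k$. For the last assertion, take $\cP\in\fP_k$ and glue back together every cut point whose copies all lie in one cluster. The result is a rigid $k$-partition. A test function for $\lambda_1$ on an old cluster vanishes at all the copies being glued, so it is also a test function on the new cluster. Hence $\Lambda^D_p$ does not increase.
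\end{proof}

\section{Existence for general functionals}
\label{sec:general}

Lemma~\ref{lem:limit} also yields the abstract principle \cite[Theorem~3.13]{KKLM}, with two corrections that are explained below.

\begin{proposition}
\label{prop:general}
Let $A$ be a set of partitions with $A\cap\fP_k\ne\emptyset$. Let $J\colon\overline A\to\R$ satisfy $J(\cP)\le\liminf J(\cP_n)$ whenever $A\ni\cP_n\to\cP$. Assume one of the following:
\begin{enumerate}
\item $J(\cP_n)\to\infty$ whenever $\cP_n\in A$ and the length of the shortest cluster of $\cP_n$ tends to zero;
\item for every $m<k$ and $\cP\in\overline A\cap\fP_m$ there is $\cP'\in\overline A\cap\fP_{m+1}$ with $J(\cP')\le J(\cP)$.
\end{enumerate}
Then there is $\cP^*\in\overline A\cap\fP_k$ with $J(\cP^*)\le\inf_{A\cap\fP_k}J$. If all members of $A$ are rigid, then $\cP^*$ may be taken rigid, provided in case \textup{(2)} that no member of $A$ has more than $k$ clusters.
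\end{proposition}

\begin{proof}
A minimising sequence in $A\cap\fP_k$ has a subsequence with a fixed pattern and convergent length vectors. Its limit $\cP$ is an $m$-partition with $m\le k$ and $J(\cP)\le\inf_{A\cap\fP_k}J$. In case (1) we must have $m=k$, and we take $\cP^*=\cP$. In case (2) we obtain $\cP^*$ by applying the hypothesis $k-m$ times. Under the final assumptions $\cP^*$ is a limit of rigid $k$-partitions, so Lemma~\ref{lem:limit}(2) applies.
\end{proof}

\begin{remark}
(1) In \cite{KKLM} the conclusion is stated as an equality. Equality holds if $\overline A\cap\fP_k\subset A$, but it can fail in general. Let $\G=[0,1]$ and $k=2$, and let $A$ consist of the cuts at $t\in(\frac13,\frac12)$. Put $J=t$ for $t>\frac13$ and $J=0$ at $t=\frac13$. Then $J$ never takes the value $\inf_AJ=\frac13$.

(2) The proviso in case (2) is absent from \cite{KKLM}, where limits of rigid partitions are asserted to be rigid even if a cluster disappears. However, if two cut points on a circle merge, the limit is the circle cut at one point, and this $1$-partition is not rigid.

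Neither point affects Theorem~\ref{thm:main}, in which the energy is continuous and no cluster disappears.
\end{remark}

\end{document}
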